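# Forced Lane–Emden systems beyond the Bonheure–Ramos range, with a polynomial count of solutions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain. We study

$$-\Delta u=|v|^{p-1}v+h,\qquad -\Delta v=|u|^{q-1}u+k\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega. \tag{1}$$

Throughout, $p,q>0$, $pq>1$, and

$$\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1},\qquad m=\alpha+\beta+2 .$$

We always assume that $(p,q)$ is subcritical, that is, $\frac1{p+1}+\frac1{q+1}>\frac{N-2}N$. This is equivalent to $m>N$, and it is automatic if $\max(\alpha,\beta)\ge N-2$.

The data are $h\in L^{(p+1)/p}(\Omega)$ and $k\in L^{(q+1)/q}(\Omega)$. For $p,q>1$ these spaces strictly contain $L^2$. A *solution* is a pair $u\in W^{2,(p+1)/p}$, $v\in W^{2,(q+1)/q}$ with zero traces that satisfies (1) almost everywhere. Its *energy* is

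$$\mathcal E(u,v)=\int_\Omega\Big(-v\Delta u-\frac{|v|^{p+1}}{p+1}-\frac{|u|^{q+1}}{q+1}-hv-ku\Big).$$

### Known results

For $1<p\le q$ and $h,k\in L^2$, Tarsi [T] obtained infinitely many solutions when

$$\frac1{p+1}+\frac1{q+1}+\frac{p+1}{p(q+1)}>\frac{2N-2}N .$$

Bonheure and Ramos [BR] weakened this to $\frac N2\big(1-\frac1{p+1}-\frac1{q+1}\big)<\frac p{p+1}$. In our notation, their hypothesis is

$$p,q>1,\qquad \min(\alpha,\beta)>N-2. \tag{2}$$

This is the best result I know for arbitrary data; see the survey [BST]. For $p=q$ it is the condition $p<N/(N-2)$ of Bahri–Lions [BL] and Tanaka [Ta]. The paper [BR] also treats generic data for all subcritical $p,q>1$. Salvatore [Sa] studied non-symmetric systems through a fourth-order equation; I have not been able to consult the full text of that paper.

For the scalar equation, [MP] gives a conditional result and announces the case of cubes, and the preprint [LL] addresses non-odd nonlinearities without a forcing term. Neither treats (1), and neither is used here.

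### New results

**Theorem 1.**

**(a)** Suppose that

- $\alpha>N-2$ or $h=0$, and
- $\beta>N-2$ or $k=0$.

Then there is $\eta>0$ such that, for every large $E$, (1) has a solution with energy in $[E,E+E^{1-\eta}]$. In particular, for large $E$ there are at least $cE^\eta$ solutions of energy at most $E$.

**(b)** There is $\varepsilon_0=\varepsilon_0(\Omega,p,q)>0$ with the following property. Allow the additional alternative "$\alpha=N-2$ and $\|h\|_{(p+1)/p}\le\varepsilon_0$" in the first hypothesis, and "$\beta=N-2$ and $\|k\|_{(q+1)/q}\le\varepsilon_0$" in the second. Then, for every large $E$, (1) has a solution with energy in $[E,2E]$.

Next let $G\subset O(N)$ be a nontrivial compact connected group. Let $F$ be its fixed subspace, $d=\dim F$, and let $\ell$ be the least dimension of an orbit outside $F$. Then $1\le\ell<N-d$. Put

$$D_G=\max\Big\{N-\ell,\ \frac{dm}{m-N+d}\Big\}.$$

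Since $m>N$, we always have $D_G<N$.

**Theorem 2.** Let $\Omega,h,k$ be $G$-invariant. Suppose that $\alpha>D_G-2$ or $h=0$, and that $\beta>D_G-2$ or $k=0$. Then (1) has $G$-invariant solutions of arbitrarily large energy. If $\Omega$ meets $F$, the full conclusion of Theorem 1(a) holds.

These theorems contain the results of [T] and [BR] for arbitrary data, and go beyond them in five ways.

1. **More exponents, for every domain and all data.** The restriction $p,q>1$ in (2) is removed. The region (2) is bounded and forces $p,q<\frac{N+2}{N-2}$, whereas the new region is unbounded. For $N=3$ it includes all $0<p\le1$, $1/p<q<2+3/p$.
2. **A stronger conclusion throughout (2).** "Infinitely many" becomes a polynomial count, with a solution in every short energy window. I do not know this to have been proved even in the scalar Bahri–Lions setting.
3. **The limiting curve is reached.** If $p<q$ and $\alpha=N-2$, then $k$ is arbitrary and only $h$ must be small. For $N=3$, $p=q=3$ and $h=k$, testing the difference of the equations with $u-v$ gives $u=v$. So $-\Delta u=u^3+h$ has infinitely many solutions for all $h$ small in $L^{4/3}$. This is the endpoint excluded in [BL].
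4. **Each forcing term has its own condition.** For example, if $N=3$, $h=0$ and $1<p\le2$, then every $q>1$ and every $k$ are allowed, while (2) requires $q<2+3/p$.
5. **Every continuous rotational symmetry enlarges the range.** For radial data on a ball or annulus, $D_G=1$, so the *entire subcritical region* is covered. For $p=q$ in $\mathbb R^4=\mathbb C^2$, invariance under the single circle $z\mapsto e^{it}z$ already gives the entire subcritical range $p<3$.

I do not settle the whole subcritical range for arbitrary non-symmetric data, which contains the Bahri–Lions conjecture. In particular, for $p,q>1$ and unrestricted $h,k$, the range of exponents is still (2).

**Method.** The overall scheme goes back to Bahri–Berestycki [BB], Struwe [S1] and Rabinowitz [R]. The reduction to a fourth-order equation is standard [BST]. The use of spatial symmetry in the scalar problem appears in [S2, CH]. There are two further ingredients.

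- Lemma 2 bounds the genus of sublevel sets without Morse indices, so the functional need only be $C^1$. It borrows thresholding from nonlinear approximation theory [DV].
- Lemma 3 contracts a sublevel set inside a slightly larger one, using an almost conformal expansion near a point. This locates the critical values.

## 2. Variational setting

We prove both theorems together. For Theorem 1, take $G$ trivial, $F=\mathbb R^N$ and $D=N$. For Theorem 2, fix any $D\in(D_G,N]$. Constants may depend on $\Omega,p,q,G,D$. Outside the proof of Lemma 1 they do not depend on $h,k$.

Put $s=(p+1)/p$ and $Q=q+1$. Then $1<s<Q$ and

$$\frac1s-\frac1Q=\frac2m,\qquad 1-\frac1s=\frac\beta m,\qquad \frac1Q=\frac\alpha m,\qquad \nu:=2-\frac{2N}m\in(0,2).$$

Let $X$ be the space of $G$-invariant functions in $W^{2,s}(\Omega)\cap W^{1,s}_0(\Omega)$, with norm $\|u\|=\|\Delta u\|_s$. By the Calderón–Zygmund estimate, this norm is equivalent to the $W^{2,s}$ norm. Since $\nu>0$, the embedding $X\subset L^Q$ is compact. Define

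$$I(u)=\frac1s\|\Delta u+h\|_s^s-\frac1Q\|u\|_Q^Q-\int_\Omega ku,\qquad I_0(u)=\frac1s\|u\|^s-\frac1Q\|u\|_Q^Q .$$

**Lemma 1.** The functional $I\in C^1(X)$ satisfies the Palais–Smale condition. Each critical point $u$ gives a solution $(u,v)$ with $\mathcal E(u,v)=I(u)$.

*Proof.* With $z=\Delta u+h$,

$$I(u)-\tfrac1QI'(u)u\ge\tfrac2m\|z\|_s^s-\|h\|_s\|z\|_s^{s-1}-C\|u\| .$$

So a Palais–Smale sequence $u_n$ is bounded. Along a subsequence, $u_n\to u$ weakly in $X$ and strongly in $L^Q$. From $I'(u_n)(u_n-u)\to0$ we get $\int|z_n|^{s-2}z_n(z_n-z)\to0$. Convexity gives $\limsup\|z_n\|_s\le\|z\|_s$, and uniform convexity gives $z_n\to z$ in $L^s$.

Let $u$ be critical, and define $v\in L^{p+1}$ by $|v|^{p-1}v=-\Delta u-h$. Then

$$-\int v\Delta\varphi=\int(|u|^{q-1}u+k)\varphi$$

for all $\varphi\in X$. Averaging over $G$ extends this to all smooth $\varphi$ vanishing on $\partial\Omega$. The strong solution in $W^{2,Q'}\cap W^{1,Q'}_0$ of $-\Delta\tilde v=|u|^{q-1}u+k$ satisfies the same identity, so $v=\tilde v$. Substitution gives $\mathcal E(u,v)=I(u)$. ∎

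For $R\ge1$ let

$$A(R)=\{u\in X:\ \|u\|_Q=1,\ \|u\|\le R\}.$$

Define $r\in(s,Q)$ by $2/r=1/s+1/Q$, so that $1/r-1/Q=1/m$. Fix $\theta\in(0,1)$ with $1/Q_1:=1/Q-\theta\nu/N>0$. The Gagliardo–Nirenberg inequalities give

$$\|\nabla u\|_r\le C\|u\|^{1/2}\|u\|_Q^{1/2},\qquad \|u\|_{Q_1}\le C\|u\|^\theta\|u\|_Q^{1-\theta}.$$

With Hölder's inequality, for $u\in A(R)$ and any ball $B_t\subset\Omega$ of radius $t$, we obtain

$$\|\nabla u\|_r\le CR^{1/2},\qquad \|u\|_{L^Q(B_t)}\le C(t^\nu R)^\theta. \tag{3}$$

## 3. The genus bound

**Lemma 2.** Every compact symmetric set $K\subset A(R)$ admits an odd continuous map into $\mathbb R^n\setminus\{0\}$, with $n\le CR^{D/2}$.

*Proof.* Extend all functions by zero outside $\Omega$.

**Step 1: local averages.** For $0<t\le1$, choose a maximal family of orbits $Gx_i\subset\overline\Omega$ at mutual distance at least $2t$. Let $a_{t,i}(u)$ be the mean of $u$ over $B(x_i,t)$. For $x\in\Omega$, put $S_tu(x)=a_{t,i}(u)$, where $i$ is the first index with $\operatorname{dist}(x,Gx_i)<2t$.

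By invariance, $S_tu(x)$ is the mean of $u$ over a ball of radius $t$ contained in $B(x,3t)$. Hence

$$|u(x)-S_tu(x)|\le Ct^{-N}\int_{|z|<3t}|u(x)-u(x+z)|\,dz,$$

and therefore

$$\|u-S_tu\|_{L^r(\Omega)}\le Ct\|\nabla u\|_r. \tag{4}$$

**Step 2: few averages are large.** Put $\mu=1$ if $G$ is trivial, and $\mu=(D-d)/(N-d)$ otherwise. In both cases $\mu m>D$; in the second case this is the inequality $D>dm/(m-N+d)$. We claim that, if $\|u\|_Q=1$ and $\tau>0$, then

$$\#\{i:\ |a_{t,i}(u)|>\tau\}\le C\tau^{-Q\mu}t^{-D}. \tag{5}$$

For trivial $G$, this follows from Jensen's inequality on the disjoint balls $B(x_i,t)$.

For nontrivial $G$, put $b_i=1+\operatorname{dist}(x_i,F)/t$. The orbit $Gx_i$ contains at least $cb_i^\ell$ points at mutual distance at least $2t$. To see this, take a unit vector $\xi_0\in F^\perp$ and elements $Z_1,\dots,Z_\ell$ of the Lie algebra of $G$ with $Z_1\xi_0,\dots,Z_\ell\xi_0$ independent. For $\xi$ near $\xi_0$, the maps $y\mapsto\exp(\sum y_jZ_j)\xi$ are uniformly bi-Lipschitz on a small cube in $\mathbb R^\ell$. Compactness of the unit sphere of $F^\perp$ and scaling give the assertion.

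The balls of radius $t$ around all these points, for all $i$, are disjoint. Put $M=\tau^{-Q}t^{-N}$ and $W=t^{-d}$. Jensen's inequality, and comparison with the volume of a bounded part of the $bt$-neighbourhood of $F$, give respectively

$$\sum_{|a_{t,i}(u)|>\tau}b_i^\ell\le CM,\qquad \sum_{b_i\le b}b_i^\ell\le CWb^{N-d}\quad(b\ge1).$$

Since $\ell<N-d$, dyadic summation of the second bound gives $\#\{i:b_i\le b\}\le CWb^{N-d-\ell}$.

If $M\le W$, the left side of (5) is at most $CM\le CW(M/W)^\mu$. If $M>W$, take $b=(M/W)^{1/(N-d)}$. The left side of (5) is then at most

$$C\big(Wb^{N-d-\ell}+Mb^{-\ell}\big)\le CW(M/W)^{1-\ell/(N-d)}\le CW(M/W)^\mu,$$

because $D\ge N-\ell$. Since $W(M/W)^\mu=\tau^{-Q\mu}t^{-D}$, this proves (5).

**Step 3: some average is large.** Choose $\sigma$ with $D/(Q\mu)<\sigma<m/Q$. For $j\ge0$ put

$$t_j=2^{-j}R^{-1/2},\qquad \tau_j=2^{j\sigma}\tau_0 .$$

Call $(j,i)$ *active* for $u$ if $|a_{t_j,i}(u)|>\tau_j$.

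Suppose $u\in A(R)$ has no active pair. Then $|S_{t_j}u|\le\tau_j$ for all $j$. By (3), (4) and interpolation between $L^r$ and $L^\infty$,

$$\|S_{t_{j+1}}u-S_{t_j}u\|_Q\le C(2^{j\sigma}\tau_0)^{1-r/Q}\,2^{-jr/Q}.$$

This is summable because $\sigma<m/Q=r/(Q-r)$. Since $S_{t_j}u\to u$ in $L^r$, we get

$$1=\|u\|_Q\le C\tau_0+C\tau_0^{1-r/Q}.$$

Fix $\tau_0$, independently of $R$, so small that this is false. Then every $u\in A(R)$ has an active pair. By (5), the number of its active pairs is at most

$$CR^{D/2}\sum_{j\ge0}2^{j(D-\sigma Q\mu)}\le n,$$

where $n\le CR^{D/2}$ is an integer independent of $u$.

**Step 4: the odd map.** Being active is an open condition on $u$. So there are finitely many distinct pairs $(j_l,i_l)$ such that every $u\in K$ has an active pair among them. Write $a_l=a_{t_{j_l},i_l}$ and

$$f_l(u)=\operatorname{sgn}(a_l(u))\,\big(|a_l(u)|-\tau_{j_l}\big)_+ .$$

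These functions are odd and continuous. At each $u\in K$, at least one and at most $n$ of them are nonzero. By the Vandermonde determinant, the map

$$u\mapsto\sum_lf_l(u)\,(1,l,\dots,l^{n-1})$$

does not vanish on $K$. ∎

## 4. Contracting sublevel sets

**Lemma 3.** Suppose $\Omega$ meets $F$. There is $\eta_1\in(0,1)$ such that, for large $R$, the inclusion $A(R)\subset A(R+R^{1-\eta_1})$ is null-homotopic.

*Proof.* Translate so that $0\in\Omega\cap F$. We expand a neighbourhood of $0$ until every function has little mass in a certain small ball, and then move to a fixed bump supported in that ball.

Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ near $0$ and supported in a closed ball inside $\Omega$. We will choose a small $\sigma>0$, and then a small $\kappa\in(0,1/4]$. The constants $C$ below do not depend on $\sigma$. Put

$$\rho=R^{-1/4},\qquad \varepsilon=R^{-\kappa},\qquad \langle y\rangle=(|y|^2+\rho^2)^{1/2}.$$

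For $0\le a\le\varepsilon$ define

$$g=1+a\chi\langle y\rangle^{-\sigma},\qquad \Psi(y)=g(y)y,\qquad \zeta=\sigma(1-1/g)+\varepsilon .$$

**Step 1: the expansion costs little.** Differentiation gives $|D^ig|\le C\zeta g\langle y\rangle^{-i}$ for $i=1,2,3$. Let $J=\det D\Psi=g^N(1+y\cdot\nabla\log g)$. For small $\sigma$ and large $R$ it follows that

$$D\Psi=g(\mathrm{Id}+O(\zeta)),\qquad |D^2\Psi|\le C\zeta g\rho^{-1},\qquad J=g^N(1+O(\zeta)),$$

$$|D^i\log J|+|D^i\zeta|\le C\zeta\rho^{-i}\qquad(i=1,2).$$

In particular $\Psi$ is strictly increasing along rays, and it is the identity outside the support of $\chi$. So it is a diffeomorphism of $\overline\Omega$. Define

$$(T_au)(\Psi(y))=J(y)^{-1/Q}u(y).$$

Then $T_a$ preserves $X$ and the $L^Q$ norm, $T_0$ is the identity, and $(a,u)\mapsto T_au$ is continuous.

Let $u\in A(R)$ and $H=|D^2u|+\rho^{-1}|\nabla u|+\rho^{-2}|u|$. The chain rule gives

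$$|\Delta T_au|\circ\Psi\le g^{-2}J^{-1/Q}\big(|\Delta u|+C\zeta H\big).$$

Change variables, and use $-2s+N(1-s/Q)=-\nu s$ and $g\ge1$. This yields

$$\|T_au\|^s\le\int g^{-\nu s}|\Delta u|^s+C\int\zeta H^s. \tag{6}$$

By (3), $\rho^{-1}\|\nabla u\|_s+\rho^{-2}\|u\|_s\le CR^{3/4}$. Also $|D^i(\zeta^{1/s})|\le C\rho^{-i}$ for $i=1,2$. Applying the Calderón–Zygmund estimate to $\zeta^{1/s}u$ therefore gives

$$\int\zeta H^s\le C\int\zeta|\Delta u|^s+CR^{3s/4}.$$

Inserting this in (6),

$$\|T_au\|^s\le\int\big(g^{-\nu s}+C\sigma(1-1/g)+C\varepsilon\big)|\Delta u|^s+CR^{3s/4}.$$

For $g\ge1$ we have $1-g^{-\nu s}\ge\min(1,\nu s)(1-1/g)$. Fix $\sigma$ so small that $C\sigma\le\min(1,\nu s)$. Since $R^{-s/4}\le\varepsilon$, we obtain

$$\|T_au\|\le(1+C\varepsilon)R\qquad(0\le a\le\varepsilon). \tag{7}$$

**Step 2: the expansion almost empties a ball.** Take $a=\varepsilon$ and $b=(\varepsilon R)^{-1/\nu}$. Then $b\le\rho$, since $\nu<2$ and $\kappa\le1/4$. On $B(0,\rho)$ we have $g\ge\frac12\varepsilon R^{\sigma/4}$. Since $g\ge1$ everywhere, it follows that

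$$\Psi^{-1}(B(0,b))\subset B\big(0,\,2b\varepsilon^{-1}R^{-\sigma/4}\big).$$

By (3),

$$\|T_\varepsilon u\|_{L^Q(B(0,b))}\le C\big(\varepsilon^{-1-\nu}R^{-\sigma\nu/4}\big)^\theta\le C\varepsilon, \tag{8}$$

once $\kappa$ is fixed so small that $\theta\big(\sigma\nu/4-\kappa(1+\nu)\big)\ge\kappa$.

**Step 3: moving to a bump.** Rescaling a fixed radial bump gives $\phi\in C_c^\infty(B(0,b))$ with $\|\phi\|_Q=1$ and $\|\phi\|=Cb^{-\nu}=C\varepsilon R$. For $0\le\tau\le1$ let

$$z_\tau=(1-\tau)^{1/Q}T_\varepsilon u+\tau^{1/Q}\phi .$$

By (7), $\|z_\tau\|\le(1+C\varepsilon)R$. By (8), the two summands have disjoint supports up to an error $C\varepsilon$ in $L^Q$, so $\|z_\tau\|_Q\ge1-C\varepsilon$.

Following first $T_au$ and then $z_\tau/\|z_\tau\|_Q$ contracts $A(R)$ to $\phi$ inside $A((1+C\varepsilon)R)$. Any $\eta_1\in(0,\kappa)$ works. ∎

We now pass to the sets $Y_c=\{I_0\le c\}$. Let

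$$\mathcal M=\{w\ne0:\ \|w\|^s=\|w\|_Q^Q\},\qquad \mathcal M_c=\mathcal M\cap Y_c .$$

Each $u\neq0$ is uniquely of the form $\lambda w$ with $\lambda>0$ and $w\in\mathcal M$. The function $\lambda(u)=(\|u\|_Q^Q/\|u\|^s)^{1/(Q-s)}$ extends continuously by $\lambda(0)=0$. For $w\in\mathcal M$,

$$I_0(w)=\frac2m\|w\|^s=\frac2m\Big(\frac{\|w\|}{\|w\|_Q}\Big)^{m/2},\qquad I_0(\lambda w)=\psi(\lambda)I_0(w),$$

where $\psi(\lambda)=\frac m2\big(\frac{\lambda^s}s-\frac{\lambda^Q}Q\big)$. The function $\psi$ increases to $\psi(1)=1$ and then decreases to $-\infty$. Radial projection is an odd homeomorphism from $\mathcal M_c$ onto $A((mc/2)^{2/m})$.

Fix $\lambda_*>1$ with $\psi(\lambda_*)<0$, and let $\mathcal N=\{u:\lambda(u)\ge\lambda_*\}$. This is a closed symmetric subset of $Y_0$. It is contractible, because it is homeomorphic to the product of a half-line and the unit sphere of the infinite-dimensional space $X$.

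**Lemma 4.** Suppose $\Omega$ meets $F$. There is $\eta_0\in(0,1)$ such that, for large $c$, the inclusion $Y_c\subset Y_{c'}$ is null-homotopic, where $c'=c+c^{1-\eta_0}$.

*Proof.* Take $0<\eta_0<2\eta_1/m$. By Lemma 3, there is a homotopy $\mathcal H_\tau:\mathcal M_{c+2}\to\mathcal M_{c'}$ from the inclusion to a constant $e$. Set $\mathcal H_0(w)=w$ for all $w\in\mathcal M$.

First put $\xi(w)=\min\{1,(I_0(w)-c)_+\}$. For $0\le\tau\le1$, move $\lambda w\in Y_c$ to

$$\lambda(1-\tau\xi(w))\,w\quad\text{if }\lambda\le1,\qquad (\lambda+\tau\xi(w)\lambda_*)\,w\quad\text{if }\lambda\ge1,$$

and keep $0$ fixed. The formulas agree at $\lambda=1$, since there $w\in Y_c$ and $\xi(w)=0$. This deformation does not increase $I_0$, and it ends in

$$Z=\big([0,\infty)\cdot\mathcal M_{c+1}\big)\cup\mathcal N .$$

Next put $\xi'(w)=\min\{1,(c+2-I_0(w))_+\}$, and move $\lambda w\in Z$ to $\lambda\mathcal H_{\tau\xi'(w)}(w)$. This is continuous at $0$ because $\mathcal M_{c'}$ is bounded. It stays in $Y_{c'}$ and ends in $[0,\lambda_*]e\cup\mathcal N$. This last set is a contractible subset of $Y_{c'}$. ∎

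## 5. Proof of the theorems

Both theorems follow from one estimate, valid for all subcritical $(p,q)$. If $\Omega$ does not meet $F$, set $\eta_0=1/2$.

**Proposition 5.** There are $C_0,E_0\ge1$, independent of $h,k$, with the following property. Let

$$L=C_0E\Big(\|h\|_s\,E^{(D-2-\alpha)/m}+\|k\|_{Q'}\,E^{(D-2-\beta)/m}+E^{-\eta_0}\Big).$$

If $E\ge E_0$ and $L\le E$, then $I$ has a critical value in $[E,\infty)$. If moreover $\Omega$ meets $F$, then $I$ has a critical value in $[E,E+L]$.

*Proof.* Put $\delta=\|h\|_sE^{\beta/m}+\|k\|_{Q'}E^{\alpha/m}$, so that

$$L=C_0\big(E^{D/m}\delta+E^{1-\eta_0}\big).$$

The assumption $L\le E$ gives $\delta/E\le E_0^{-D/m}$, which we can make as small as we wish. In particular $\|h\|_s^s\le E$.

**Step 1: comparing the sublevel sets of $I$ and $I_0$.** Write $V(u)=\|u\|^s+\|u\|_Q^Q$. Then

$$|I(u)-I_0(u)|\le\|h\|_s(\|u\|+\|h\|_s)^{s-1}+\|k\|_{Q'}\|u\|_Q\le C\delta\,\big(1+V(u)/E\big). \tag{9}$$

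There is $\omega\in(0,1)$, depending only on $s$ and $Q$, such that

$$I_0(u)\le\omega V(u)\quad\Longrightarrow\quad\|u\|^s\le\|u\|_Q^Q\ \text{ and }\ I_0(2u)\le-\omega V(u). \tag{10}$$

Indeed, after division by $V(u)$, this is a statement about the number $\|u\|^s/V(u)\in[0,1]$. For $\omega=0$ both conclusions hold strictly, because $s<Q$. Compactness then gives some $\omega>0$.

Choose a continuous $\vartheta:[0,\infty)\to[1,2]$ that equals $1$ on $[0,4/\omega]$ and $2$ on $[8/\omega,\infty)$. Define $\Theta(u)=\vartheta(V(u)/E)\,u$. We claim that, whenever $0\le c\le2E$ and $\min\{I(u),I_0(u)\}\le c$,

$$I_0\le I_0(u)\ \text{ on the segment }[u,\Theta u],\qquad \max\{I(\Theta u),I_0(\Theta u)\}\le c+\delta', \tag{11}$$

where $\delta'=C\delta$.

If $V(u)\le4E/\omega$, the segment is a point. Otherwise (9) and the smallness of $\delta/E$ give $I_0(u)\le\omega V(u)$. By (10), $I_0(tu)$ is then nonincreasing for $t\ge1$. This proves the first assertion.

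If $V(u)\le8E/\omega$, the second assertion follows from the first and (9). If $V(u)>8E/\omega$, then $\Theta u=2u$, and (9) and (10) show that $I_0(2u)$ and $I(2u)$ are both negative. This proves (11).

**Step 2: filling spheres.** By Lemma 2, there is an integer $n\le CE^{D/m}$ such that every compact symmetric subset of $\mathcal M_{2E}$ has an odd continuous map into $\mathbb R^{n-1}\setminus\{0\}$. Put $c_j=E+2j\delta'$. Choose $C_0$ so large that

$$c_n+(2E)^{1-\eta_0}\le E+L .$$

Recall that $E+L\le2E$.

Suppose the proposition is false. We claim that, for $0\le j<n$, every continuous map $f:S^j\to Y_{c_j}$ extends to a map $B^{j+1}\to Y_{c_{j+1}}$. Here $B^{j+1}$ is the closed unit ball.

We use the standard deformation theorem [C, Ch. I]: if a $C^1$ functional $I$ on a Banach space satisfies the Palais–Smale condition and has no critical value in $[a,b]$, then $\{I\le a\}$ is a deformation retract of $\{I\le b\}$.

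By (11), $\Theta f$ takes values in $\{I\le c_j+\delta'\}$. We first extend it to $B^{j+1}$.

- If $\Omega$ meets $F$, extend $f$ by Lemma 4 and apply $\Theta$. By (11), this extends $\Theta f$ with values in $\{I\le E+L\}$. By assumption, $I$ has no critical value in $[E,E+L]$.
- Otherwise, extend $\Theta f$ continuously in $X$ in any way. The image lies in some $\{I\le b\}$. By assumption, $I$ has no critical value in $[E,\infty)$.

In either case, Lemma 1 and the deformation theorem give an extension of $\Theta f$ with values in $\{I\le c_j+\delta'\}$. Applying $\Theta$ again extends $\Theta^2f$ with values in $Y_{c_{j+1}}$. By the first part of (11), $f$ is homotopic to $\Theta^2f$ inside $Y_{c_j}$. The claim follows.

**Step 3: Borsuk–Ulam.** For $0\le j\le n$ we construct odd continuous maps

$$\gamma_j:B^j\to Y_{c_j}\quad\text{with}\quad\gamma_j(\partial B^j)\subset\mathcal N .$$

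Start with $\gamma_0(0)=0$. Given $\gamma_j$ with $j<n$, regard $B^j$ as the equatorial disc of $B^{j+1}$. Since $\mathcal N$ is contractible, $\gamma_j|_{\partial B^j}$ extends over the upper hemisphere with values in $\mathcal N$. We now have a map from the boundary of the upper half-ball into $Y_{c_j}$. By Step 2, it extends over that half-ball with values in $Y_{c_{j+1}}$. Odd reflection defines $\gamma_{j+1}$.

The set $O=\{x\in B^n:\lambda(\gamma_n(x))<1\}$ is a bounded symmetric open neighbourhood of $0$ in $\mathbb R^n$, and $\gamma_n(\partial O)\subset\mathcal M_{2E}$. By the choice of $n$, there is an odd continuous map $\partial O\to\mathbb R^{n-1}\setminus\{0\}$. This contradicts the Borsuk–Ulam theorem. ∎

**Proof of Theorem 1.** Here $D=N$ and $F=\mathbb R^N$. In case (a), every nonzero term of $L/E$ is a constant times a negative power of $E$. So $L\le E^{1-\eta}$ for some $\eta>0$ and all large $E$. Proposition 5 and Lemma 1 give the required solution. The count follows because $[E/2,E]$ contains at least $cE^\eta$ disjoint windows of this form.

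In case (b), take $\varepsilon_0=1/(3C_0)$. Then $L\le E$ for all large $E$, and Proposition 5 applies again. ∎

**Proof of Theorem 2.** Choose $D\in(D_G,N]$ so close to $D_G$ that the assumed strict inequalities hold with $D$ in place of $D_G$. Then $L\le E^{1-\eta}$ for some $\eta>0$ and all large $E$. Both conclusions follow from Proposition 5 and Lemma 1. ∎

## References

[BB] A. Bahri, H. Berestycki, *A perturbation method in critical point theory and applications*, Trans. Amer. Math. Soc. 267 (1981).

[BL] A. Bahri, P.-L. Lions, *Morse index of some min-max critical points I*, Comm. Pure Appl. Math. 41 (1988).

[BR] D. Bonheure, M. Ramos, *Multiple critical points of perturbed symmetric strongly indefinite functionals*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 675–688; erratum, 1049–1054.

[BST] D. Bonheure, E. Moreira dos Santos, H. Tavares, *Hamiltonian elliptic systems: a guide to variational frameworks*, Port. Math. 71 (2014); arXiv:1402.3516.

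[C] K.-C. Chang, *Infinite Dimensional Morse Theory and Multiple Solution Problems*, Birkhäuser, 1993.

[CH] M. Clapp, E. Hernández-Martínez, *Infinitely many solutions of elliptic problems with perturbed symmetries in symmetric domains*, Adv. Nonlinear Stud. 6 (2006).

[DV] R. DeVore, *Nonlinear approximation*, Acta Numerica 7 (1998).

[LL] C. Li, S. Li, *A proof for the conjecture on superlinear problems with Ambrosetti–Rabinowitz condition*, arXiv:2601.14825.

[MP] R. Molle, D. Passaseo, *Infinitely many solutions for elliptic equations with non-symmetric nonlinearities*, arXiv:2112.02298.

[R] P. H. Rabinowitz, *Multiple critical points of perturbed symmetric functionals*, Trans. Amer. Math. Soc. 272 (1982).

[Sa] A. Salvatore, *Infinitely many solutions for symmetric and non-symmetric elliptic systems*, J. Math. Anal. Appl. 366 (2010).

[S1] M. Struwe, *Infinitely many critical points for functionals which are not even and applications to superlinear boundary value problems*, Manuscripta Math. 32 (1980).

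[S2] M. Struwe, *Superlinear elliptic boundary value problems with rotational symmetry*, Arch. Math. 39 (1982).

[Ta] K. Tanaka, *Morse indices at critical points related to the symmetric mountain pass theorem and applications*, Comm. Partial Differential Equations 14 (1989).

[T] C. Tarsi, *Perturbation of symmetry and multiplicity of solutions for strongly indefinite elliptic systems*, Adv. Nonlinear Stud. 7 (2007), 1–30; arXiv:math/0606310.
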